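\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,twoside,centering]{geometry}
\usepackage[arrow,matrix]{xy}
\usepackage{amssymb}

\title{Jacobi-finite potentials on quivers with three vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gL}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\llangle}{\langle \! \langle}
\newcommand{\rrangle}{\rangle \! \rangle}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
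\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notat}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\begin{abstract}
We determine all the quivers with three vertices that admit a potential
with finite-dimensional Jacobian algebra. Up to mutation, they are the
acyclic quivers, the Markov quiver and exactly one more, the oriented
triangle with multiplicities $3,2,3$. This decides a question of
Schr\"{o}er for every quiver with three vertices.

The borderline cases are settled by a reduction to a central vertex,
following Ladkani's treatment of the quiver $X_7$. The same reduction decides
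the question for a family of quivers with arbitrarily many vertices.

The remaining cases are excluded by an obstruction based on the dimension
vectors of submodules. For three vertices it is strictly stronger than the
Golod-Shafarevich criterion of Chang and Tang.
\end{abstract}

\maketitle

\section{Introduction}

A potential on a quiver determines a Jacobian algebra~\cite{DWZ08}, and is
called \emph{Jacobi-finite} when this algebra is finite-dimensional.
Under this condition Amiot~\cite{Amiot09} constructed a $2$-Calabi-Yau
cluster category with finite-dimensional morphism spaces. It is therefore
important to know which quivers without loops and $2$-cycles carry
such a potential. Among those that do are the quivers mutation equivalent to
acyclic ones~\cite{DWZ08}, the quivers of triangulated
surfaces~\cite{Labardini09,Ladkani12} and the exceptional quiver
$X_7$~\cite{Ladkani23}.

Schr\"{o}er~\cite[Question~4.55]{Schroer} asked whether every such quiver has
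a non-degenerate Jacobi-finite potential over $\bC$. Chang and
Tang~\cite{ChangTang26} recently found counterexamples by means of a
Golod-Shafarevich inequality. Their criterion is only a sufficient condition
for non-existence, and it leaves the problem of deciding, for a given quiver,
whether a Jacobi-finite potential exists. To our knowledge this problem was
open already for three vertices, the smallest number for which oriented cycles
occur.

In this paper we solve it for all quivers with three vertices. Such a quiver
is either acyclic or one of the triangles $T(a,b,c)$ of
Figure~\ref{fig:T}, with $a,b,c \geq 1$. The Markov quiver is $T(2,2,2)$.

\begin{figure}[h]
\[
\xymatrix@=1.5pc{
& {\bullet_0} \ar[dr]^{a} \\
{\bullet_2} \ar[ur]^{c} && {\bullet_1} \ar[ll]^{b}
}
\]
\caption{The quiver $T(a,b,c)$. The labels count arrows.}
\label{fig:T}
\end{figure}

\begin{thm} \label{t:1}
Let $K$ be an infinite field. A quiver with three vertices, without loops and
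$2$-cycles, has a Jacobi-finite potential over $K$ if and only if it is
mutation equivalent to an acyclic quiver, to $T(2,2,2)$ or to $T(3,2,3)$.

If $K$ is uncountable, the potential can be chosen non-degenerate. All the
other quivers with three vertices have no Jacobi-finite potential over any
field.
\end{thm}

This is proved as Theorem~\ref{t:three}. The answer can be read directly from
the multiplicities. Let $C(a,b,c) = a^2+b^2+c^2-abc$ be the Markov constant.

\begin{cor*}
The quiver $T(a,b,c)$ has no Jacobi-finite potential over an infinite field if
and only if $a,b,c \geq 2$ and either $C(a,b,c)<4$, or $C(a,b,c)=4$ and
\[
\gcd(a^2-4,\, b^2-4,\, c^2-4) > 5 .
\]
\end{cor*}

The delicate cases are the quivers $T(m,2,m)$. They all have Markov constant
$4$, and yet the answer changes between $m=3$ and $m=4$. To treat them we use
an idea of Ladkani~\cite[\S4]{Ladkani23}. He studied quivers made of Kronecker
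quivers attached to a central vertex, and reduced the finite-dimensionality of
certain Jacobian algebras on them to that of the local algebras
\begin{equation} \label{e:Rf}
R_f = K \llangle x_1, \dots, x_m \rrangle \big/
\overline{\bigl( x_i^2,\, [x_i, \partial_{x_i} f] \bigr)}_{1 \leq i \leq m} .
\end{equation}
We show that the same algebras appear when a \emph{single} Kronecker quiver is
attached $m$ times. The eigenvalues of a matrix pencil then play the role of
the separate Kronecker quivers. In particular, $T(3,2,3)$ is governed by the
same algebras as $X_7$.

The argument works for a larger family. Given a matrix $\bm=(m_{vp})$ of
non-negative integers, let $Q(\bm)$ be the quiver with a vertex $v$ for each
row, a Kronecker quiver $p' \rightrightarrows p''$ for each column, $m_{vp}$
arrows $v \to p'$ and $m_{vp}$ arrows $p'' \to v$. The matrix $(1 \; 1 \; 1)$
gives $X_7$, and the matrix $(m)$ gives $T(m,2,m)$.

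\begin{thm} \label{t:2}
Let $K$ be an infinite field. The quiver $Q(\bm)$ has a Jacobi-finite potential
over $K$ if and only if every row of $\bm$ has sum at most $3$.
\end{thm}

This is Theorem~\ref{t:Qm}, where the potentials are given explicitly. Along
the way we obtain a short proof, valid in every characteristic, that Ladkani's
potential $W_1$ on $X_7$ is Jacobi-finite. The proof in~\cite{Ladkani23} is
computer-assisted.

The other quivers are excluded by the next result, which holds for any number
of vertices. A slightly stronger form is given in Theorem~\ref{t:obstruction}.

\begin{thm} \label{t:3}
Let $Q$ be a quiver without loops and $2$-cycles, and let $\phi$ be a positive
function on its vertices such that
\[
w(k) := \sum_{j \to k} \phi(j) = \sum_{k \to j} \phi(j) > 0
\]
for every vertex $k$, where the sums run over arrows. If
$\sum_k \phi(k)/w(k) \leq 1$, then $Q$ has no Jacobi-finite potential over any
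field.
\end{thm}

For $T(a,b,c)$ the hypothesis amounts to $C(a,b,c) \leq 0$. The criterion
of~\cite{ChangTang26} requires $C(a,b,c) \leq -2\sqrt{abc}$, so it applies to no
quiver in the mutation classes of $T(3,3,3)$, $T(4,3,3)$ or $T(m,2,m)$, see
Remark~\ref{rem:GS}. For quivers with one vertex, sharp inequalities of
Golod-Shafarevich type for potentials are due to Iyudu and
Smoktunowicz~\cite{IS19}. Our proof is of a different kind. It is a linear
algebra version of the mutation rule for $F$-polynomials in~\cite{DWZ10},
combined with a degree count similar to Speyer's study~\cite{Speyer13} of the
upper cluster algebra of $T(3,3,3)$.

Theorem~\ref{t:1} also restricts the triangles that can occur in any quiver with
a Jacobi-finite potential (Corollary~\ref{c:sub}). We do not classify all such
quivers; for four or more vertices that problem remains open.

The paper is arranged as follows. Section~\ref{sec:general} shows how the
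existence of a Jacobi-finite potential behaves under change of field, mutation
and restriction. Theorem~\ref{t:3} is proved in Section~\ref{sec:obstruction}.
In Section~\ref{sec:Qm} we bring a general potential on $Q(\bm)$ to a normal
form and reduce to the algebras $R_f$. These are studied in
Section~\ref{sec:Rf}, which ends with the proof of Theorem~\ref{t:2}.
Section~\ref{sec:three} combines the results to prove Theorem~\ref{t:1}.

\section{Quivers admitting a Jacobi-finite potential}
\label{sec:general}

\subsection{Preliminaries}

Quivers are finite and, except in Section~\ref{ssec:four}, have no loops and no
$2$-cycles. An arrow $a$ starts at $s(a)$ and ends at $t(a)$. Paths are composed
from left to right and modules are right modules, so $a$ acts on a module $M$ as
a linear map $M_{s(a)} \to M_{t(a)}$.

Let $K$ be a field, let $\wh{KQ}$ be the complete path algebra of $Q$ and let
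$\fm$ be its arrow ideal. For a potential $W$, let $\cJ(W)$ be the closure of
the ideal generated by the cyclic derivatives $\partial_a W$, and let
$\cP(Q,W) = \wh{KQ}/\cJ(W)$ be the Jacobian algebra.

Up to cyclic equivalence, a potential is given by one coefficient for each
rotation class of cycles. By a \emph{polynomial} we mean a polynomial in
finitely many of these coefficients. We use the following results.

\begin{theorem}[\cite{DWZ08}] \label{t:DWZ}
{\ }
\begin{enumerate}
\item \label{it:req}
Right equivalent potentials have isomorphic Jacobian algebras
\textup{(Proposition~3.7)}.

\item \label{it:mutfd}
Mutation preserves Jacobi-finiteness \textup{(Corollary~6.6)}.

\item \label{it:mutgen}
Let $K$ be infinite and let $k$ be a vertex. There is a non-zero polynomial $F$
such that the quiver of $\mu_k(Q,W)$ is $\mu_k(Q)$ whenever $F(W) \ne 0$
\textup{(Proposition~7.3)}.

\item \label{it:nondeg}
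Let $K$ be uncountable. There are countably many non-zero polynomials whose
non-vanishing at $W$ implies that $W$ is non-degenerate. Moreover, for any
countable family of non-zero polynomials there is a potential at which none of
them vanishes \textup{(Corollary~7.4 and its proof)}.
\end{enumerate}
\end{theorem}

\subsection{Varying the potential and the field}

\begin{lemma} \label{l:open}
Assume that $Q$ has a Jacobi-finite potential $W$ over $K$. Then there is a
polynomial $D$ with integer coefficients such that $D(W) \ne 0$ and every
potential $W'$, over any field, with $D(W') \ne 0$ is Jacobi-finite.
\end{lemma}
\begin{proof}
Let $d_n(W) = \dim \wh{KQ}/(\cJ(W)+\fm^n)$. If $d_n(W)=d_{n+1}(W)$, then
$\fm^n \subseteq \cJ(W) + \fm^{n+1}$. Iterating and using that $\cJ(W)$ is
closed, we get $\fm^n \subseteq \cJ(W)$. Hence a potential is Jacobi-finite if
and only if $d_n < n$ for some $n$.

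Fix such an $n$ for $W$. The space $(\cJ(W)+\fm^n)/\fm^n$ is spanned by the
elements $u (\partial_a W) v$, where $u, v$ are paths of length less than $n$.
Their coordinates in the basis of paths form a matrix whose entries are integral
linear forms in the coefficients of $W$. Take for $D$ a minor of this matrix of
the largest size that does not vanish at $W$. Then $D(W') \ne 0$ implies
$d_n(W') \leq d_n(W) < n$.
\end{proof}

\begin{prop} \label{p:general}
Assume that $Q$ has a Jacobi-finite potential over $K$.
\begin{enumerate}
\item \label{it:C}
For any non-zero complex polynomial $F$, there is a Jacobi-finite potential $W$
on $Q$ over $\bC$ with $F(W) \ne 0$.

\item \label{it:mut}
If $K$ is infinite, every quiver mutation equivalent to $Q$ has a Jacobi-finite
potential over $K$.

\item \label{it:unc}
If $K$ is uncountable, $Q$ has a non-degenerate Jacobi-finite potential over $K$.

\item \label{it:sub}
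Every full subquiver of $Q$ has a Jacobi-finite potential over $K$.
\end{enumerate}
\end{prop}
\begin{proof}
The polynomial $D$ of Lemma~\ref{l:open} is non-zero over $K$, hence over $\bZ$
and over $\bC$. For~\eqref{it:C}, choose $W$ with $D(W)F(W) \ne 0$.
For~\eqref{it:mut}, do the same over $K$ with the polynomial $F$ of
Theorem~\ref{t:DWZ}\eqref{it:mutgen}, and apply
Theorem~\ref{t:DWZ}\eqref{it:mutfd}. For~\eqref{it:unc}, add $D$ to the family
in Theorem~\ref{t:DWZ}\eqref{it:nondeg}.

Finally, sending to zero all the vertices outside a full subquiver $Q'$ maps $W$
to a potential $W'$. It maps $\partial_a W$ to $\partial_a W'$ if $a$ lies in
$Q'$ and to zero otherwise. So $\cP(Q',W')$ is a quotient of $\cP(Q,W)$.
\end{proof}

\section{An obstruction from dimension vectors of submodules}
\label{sec:obstruction}

Throughout this section $W$ is a potential on $Q$ and $\gL=\cP(Q,W)$.

\subsection{Three maps at a vertex}

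Let $M$ be a finite-dimensional $\gL$-module and let $k$ be a vertex. Write
\[
M^k_\tin = \bigoplus_{t(a)=k} M_{s(a)}, \qquad
M^k_\tout = \bigoplus_{s(b)=k} M_{t(b)} .
\]
The arrows give maps $\pi_k \colon M^k_\tin \to M_k$ and
$\iota_k \colon M_k \to M^k_\tout$.

For arrows $a$ ending at $k$ and $b$ starting at $k$, let $W_{ba}$ be obtained
from $W$ by summing, over all the cyclic occurrences of $ab$, the complementary
paths from $t(b)$ to $s(a)$. Then
\begin{equation} \label{e:Wba}
\partial_b W = \sum_{a} W_{ba}\, a , \qquad
\partial_a W = \sum_{b} b\, W_{ba} .
\end{equation}
The elements $W_{ba}$ are the components of a map
$h_k \colon M^k_\tout \to M^k_\tin$, as in~\cite[\S10]{DWZ08}.
By~\eqref{e:Wba}, $\pi_k h_k = 0$ and $h_k \iota_k = 0$. If $N$ is a submodule
of $M$, then $h_k(N^k_\tout) \subseteq N^k_\tin$.

\begin{notat}
For a submodule $N \subseteq M$, set
\[
\nu_k(N) = \dim N^k_\tin + \dim (M^k_\tout / N^k_\tout) - \dim M_k - \rank h_k .
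\]
\end{notat}

The next lemma is standard; we include the proof.

\begin{lemma} \label{l:regular}
If $\gL$ is finite-dimensional and $M=\gL$, then $\nu_k(M)=-1$ for every $k$.
\end{lemma}
\begin{proof}
Here $M_k = \gL e_k$ and $\coker \pi_k$ is one-dimensional. So it suffices to
show that $\ker \pi_k \subseteq \im h_k$.

Write $\cJ=\cJ(W)$. Since $\cJ$ contains a power of $\fm$, the subspace
$\cJ \fm + \sum_b \wh{KQ}\, \partial_b W$ is closed, and therefore equals $\cJ$.
Suppose that $\sum_{t(a)=k} u_a a \in \cJ$ with $u_a \in \wh{KQ} e_{s(a)}$. Then
\[
\sum_{t(a)=k} u_a a = \sum_{t(a)=k} j_a a + \sum_{s(b)=k} v_b\, \partial_b W
\]
for some $j_a \in \cJ e_{s(a)}$ and $v_b \in \wh{KQ} e_{t(b)}$. Comparing last
arrows and using~\eqref{e:Wba}, we get $u_a \equiv \sum_b v_b W_{ba}$ modulo
$\cJ$.
\end{proof}

\subsection{Changing a submodule at one vertex}

Let $N \subseteq M$ be a submodule. We obtain another submodule if we replace
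$N_k$ by any subspace $L$ with
$\pi_k(N^k_\tin) \subseteq L \subseteq \iota_k^{-1}(N^k_\tout)$. The length of
this interval is
\[
r_k(N) = \dim \iota_k^{-1}(N^k_\tout) - \dim \pi_k(N^k_\tin) .
\]

\begin{lemma} \label{l:interval}
$r_k(N) \geq -\nu_k(N)$.
\end{lemma}
\begin{proof}
We omit the index $k$ from $\pi, \iota, h$ and the spaces, and put
$H = h(N_\tout)$. Since $H \subseteq N_\tin \cap \ker \pi$, we have
\[
\dim \pi(N_\tin) \leq \dim N_\tin - \dim H .
\]
The map $M_\tout/N_\tout \to M_\tin/H$ induced by $h$ has rank
$\rank h - \dim H$, and it vanishes on the image of $M_k$. Hence
\[
\dim M_k - \dim \iota^{-1}(N_\tout) \leq
\dim (M_\tout/N_\tout) - \rank h + \dim H .
\]
Now add the two inequalities.
\end{proof}

\subsection{The obstruction}

Denote by $q_{jk}$ the number of arrows from $j$ to $k$.

\begin{defn}
A function $\phi \colon Q_0 \to \bR_{>0}$ is \emph{balanced} if for every
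vertex $k$ the numbers $\sum_j q_{jk} \phi(j)$ and $\sum_j q_{kj} \phi(j)$ are
equal and positive. Their common value is denoted by $w(k)$.

Two vertices $k, l$ are \emph{twins} if $q_{jk}=q_{jl}$ and $q_{kj}=q_{lj}$ for
all $j$.
\end{defn}

Twins are not joined by an arrow, and $w$ takes the same value on them.

\begin{theorem} \label{t:obstruction}
Let $\phi$ be balanced. Let $\cS$ be a partition of $Q_0$ into sets of twins, on
each of which $\phi$ is constant. Write $\phi(S)$ and $w(S)$ for the values at
any vertex of $S \in \cS$. If
\[
\sum_{S \in \cS} \frac{\phi(S)}{w(S)} \leq 1 ,
\]
then no potential on $Q$, over any field, is Jacobi-finite.
\end{theorem}
\begin{proof}
Suppose that $\gL$ is finite-dimensional and take $M=\gL$. For a submodule $N$,
\[
\nu_k(N) = \nu_k(0) + \sum_j (q_{jk}-q_{kj}) \dim N_j .
\]
Since $\phi$ is balanced, $\sum_k \phi(k) \nu_k(N)$ does not depend on $N$. By
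Lemma~\ref{l:regular} it equals $-\sum_k \phi(k)$. Put $n_k = -\min_N \nu_k(N)$
and
\begin{equation} \label{e:E}
E = \sum_k \phi(k) \bigl( \nu_k(N) + n_k \bigr)
= \sum_k \phi(k) n_k - \sum_k \phi(k) .
\end{equation}
For every $N$, all the terms of the first sum are non-negative. In particular
$E \geq 0$.

Fix $S \in \cS$. The functions $\nu_k$ for $k \in S$ differ by constants, so
there is a submodule $N$ with $\nu_k(N) = -n_k$ for all $k \in S$. There are no
arrows inside $S$, so we may change $N$ at all these vertices at once. Let $N^-$
be the submodule obtained by choosing the bottom of each interval, and $N^+$ the
one obtained by choosing the top.

Let $j$ be the end of an arrow starting in $S$. There are no arrows from $j$ to
$S$, as $Q$ has no $2$-cycles. By Lemma~\ref{l:interval},
\[
\nu_j(N^+) + n_j \geq \nu_j(N^+) - \nu_j(N^-)
= \sum_{k \in S} q_{kj}\, r_k(N) \geq \sum_{k \in S} q_{kj}\, n_k .
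\]
Evaluating~\eqref{e:E} at $N^+$ and keeping only these vertices $j$ gives
$E \geq w(S) \sum_{k \in S} n_k$. Therefore
\[
\sum_k \phi(k) n_k \leq E \sum_{S \in \cS} \frac{\phi(S)}{w(S)} \leq E ,
\]
which contradicts~\eqref{e:E}.
\end{proof}

Theorem~\ref{t:3} is the case where all the parts of $\cS$ are singletons.

\begin{cor} \label{c:C0}
If $C(a,b,c) \leq 0$, then $T(a,b,c)$ has no Jacobi-finite potential over any
field.
\end{cor}
\begin{proof}
The function $\phi=(b,c,a)$ on the vertices $0,1,2$ is balanced, with
$w=(ac,ab,bc)$. Thus $\sum_k \phi(k)/w(k) = (a^2+b^2+c^2)/abc$.
\end{proof}

\begin{example}
Take three sets of vertices of sizes $p,q,r$, arranged cyclically, with one
arrow from each vertex to each vertex of the next set. The function with values
$1/p$, $1/q$, $1/r$ on these sets is balanced, with $w=1$. So this quiver has no
Jacobi-finite potential when $1/p+1/q+1/r \leq 1$.
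\end{example}

\begin{remark} \label{rem:GS}
For $T(a,b,c)$, the quiver-theoretic criterion of~\cite{ChangTang26} asks for
$0<\rho<1$ and a positive vector $u$ such that
\[
u_k + \rho^2 \sum_j q_{jk} u_j \leq \rho \sum_j q_{kj} u_j
\qquad (k \in \bZ/3\bZ) .
\]
With $\phi$ as in Corollary~\ref{c:C0}, put $y_k = u_k/\phi(k)$ and
$s_k = \rho\, y_{k+1}/y_k$. The inequalities become
$\phi(k)/w(k) \leq s_k(1-s_{k+1})$, so that $0<s_k<1$. Their product gives
$\prod s_k \prod (1-s_k) \geq 1/abc$, and then their sum gives
\[
\frac{a^2+b^2+c^2}{abc} \leq 1 - \prod_k s_k - \prod_k (1-s_k)
\leq 1 - \frac{2}{\sqrt{abc}} .
\]
Hence that criterion requires $C(a,b,c) \leq -2\sqrt{abc}$.
\end{remark}

\section{Kronecker quivers attached to central vertices}
\label{sec:Qm}

\subsection{The quivers $Q(\bm)$ and potentials on them}

Let $\bm=(m_{vp})$ be a matrix of non-negative integers. We call the vertices of
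$Q(\bm)$ indexed by the rows \emph{central}.

\begin{notat}
Choose a set $I$ with maps $i \mapsto v(i)$ and $i \mapsto p(i)$ such that
exactly $m_{vp}$ elements are sent to $(v,p)$. Name the arrows of $Q(\bm)$ by
\begin{align*}
v(i) \xrightarrow{\alpha_i} p(i)' &,&
p' \xrightarrow{\beta_p} p'' &,&
p' \xrightarrow{\delta_p} p'' &,&
p(i)'' \xrightarrow{\gamma_i} v(i) .
\end{align*}
We drop the index of $\beta$ and $\delta$ when the adjacent arrows determine it.
The \emph{letters} are the paths $\alpha_i \beta \gamma_j$ and
$\alpha_i \delta \gamma_j$ with $p(i)=p(j)$. Put $x_i = \alpha_i \delta \gamma_i$.
\end{notat}

Every path between central vertices is a product of letters, and every cycle is
a rotation of such a product.

Call scalars $(\lambda_i)_{i \in I}$ \emph{separated} if
$\lambda_i \ne \lambda_j$ whenever $i \ne j$ and $p(i)=p(j)$. Given such scalars,
put $\eta_i = \beta_{p(i)} - \lambda_i \delta_{p(i)}$. For each central vertex
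$v$, let $f_v$ be a power series of order at least $2$ in the non-commuting
variables $x_i$ with $v(i)=v$. We consider the potentials
\begin{equation} \label{e:Wf}
W = \sum_{i \in I} \alpha_i \eta_i \gamma_i + \sum_v f_v .
\end{equation}
The potential $W_1$ of~\cite{Ladkani23} has this form, with all the $\lambda_i$
equal to zero.

\subsection{A normal form}

\begin{lemma} \label{l:normal}
There is a non-zero complex polynomial $F$ such that every potential $W$ on
$Q(\bm)$ over $\bC$ with $F(W) \ne 0$ is right equivalent to one of the
form~\eqref{e:Wf}, with separated scalars.
\end{lemma}
\begin{proof}
The cubic part of $W$ is a sum, over the pairs $(v,p)$, of expressions
$\sum_{i,j} \alpha_i (A_{ij} \beta_p + A'_{ij} \delta_p) \gamma_j$, where
$A, A'$ are square matrices of size $m_{vp}$. Impose that all the matrices $A$
are invertible, and that for each $p$ the eigenvalues of the matrices $A^{-1}A'$,
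taken over all $v$ and with multiplicities, are distinct. This amounts to the
non-vanishing of a non-zero polynomial. A linear change of the arrows $\alpha_i$
and $\gamma_i$ then turns the cubic part into $\sum_i \alpha_i \eta_i \gamma_i$,
with separated scalars.

Since the scalars are separated, the span of the letters has a basis consisting
of the $x_i$, the elements $\alpha_i \eta_i \gamma_j$, and the elements
$\alpha_i \eta_j \gamma_j$ with $i \ne j$.

Let $n \geq 2$, and assume that $W$ has the form~\eqref{e:Wf} up to terms of
length at least $3n$. Expand its terms of length $3n$ in words in this basis.
The words in the $x_i$ alone are added to the series $f_v$. After rotation, the
sum of the other words can be written as
\[
\sum_i u_i \eta_i \gamma_i + \sum_i \alpha_i \eta_i u'_i ,
\]
where $u_i$ and $u'_i$ are combinations of paths of length $3n-2$, parallel to
$\alpha_i$ and $\gamma_i$ respectively.

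Apply the automorphism $\alpha_i \mapsto \alpha_i - u_i$,
$\gamma_i \mapsto \gamma_i - u'_i$. It cancels this sum. The other terms it
creates have length at least $\min\{6n-3,\, 6+(3n-3)\} = 3n+3$. The automorphism
used at step $n$ is the identity modulo $\fm^{3n-2}$, so the successive
compositions converge to the required right equivalence.
\end{proof}

\subsection{Reduction to the central vertices}

For a power series $f$ of order at least $2$, let $R_f$ be the algebra
in~\eqref{e:Rf} and let $\fn$ be its maximal ideal. When $\bm$ is a single row of
ones, the next statement follows from~\cite[\S\S4.2--4.3]{Ladkani23}. The new
point is the vanishing of the mixed letters.

\begin{prop} \label{p:reduction}
Let $K$ be any field and let the scalars $\lambda_i$ be separated. The
potential~\eqref{e:Wf} is Jacobi-finite if and only if all the algebras $R_{f_v}$
are finite-dimensional.
\end{prop}
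\begin{proof}
Let $\gL=\cP(Q(\bm),W)$ and $g_i = \partial_{x_i} f_{v(i)}$. The series $g_i$
have no constant term. The cyclic derivatives of $W$ are
\begin{equation} \label{e:der}
\begin{aligned}
\partial_{\alpha_i} W &= \eta_i \gamma_i + \delta \gamma_i g_i , &\qquad
\partial_{\beta_p} W &= \sum_{p(i)=p} \gamma_i \alpha_i , \\
\partial_{\gamma_i} W &= \alpha_i \eta_i + g_i \alpha_i \delta , &
\partial_{\delta_p} W &= \sum_{p(i)=p} \gamma_i (g_i - \lambda_i) \alpha_i .
\end{aligned}
\end{equation}

Assume first that all the $R_{f_v}$ are finite-dimensional. We compute in
$\bar\gL = \gL/\fm^n \gL$. Let $p(i)=p(j)$ and put
$\Delta = \alpha_i \delta \gamma_j$. By~\eqref{e:der},
\[
\alpha_i \eta_j \gamma_j = -\Delta g_j , \qquad
\alpha_i \eta_i \gamma_j = -g_i \Delta ,
\]
and subtracting gives
\[
(\lambda_i - \lambda_j) \Delta = g_i \Delta - \Delta g_j .
\]
If $i \ne j$, iterating this identity shows that $\Delta$ lies in every power of
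the arrow ideal. So $\Delta=0$, and then also $\alpha_i \beta \gamma_j = 0$. If
$i=j$, we get $[x_i,g_i]=0$ and $\alpha_i \beta \gamma_i = x_i(\lambda_i - g_i)$.
Since the mixed letters vanish, we also have
\[
x_i^2 = \alpha_i \delta \, (\partial_{\beta_{p(i)}} W) \, \delta \gamma_i = 0 .
\]

It follows that $e_v \bar\gL e_v$ is a quotient of $R_{f_v}$, and that
$e_v \bar\gL e_{v'} = 0$ for distinct central vertices $v, v'$. A path of length
at least $2$ is a path between central vertices, possibly of length zero,
extended on each side by at most two arrows. So $\dim \bar\gL$ is bounded
independently of $n$, and $\gL$ is finite-dimensional.

For the converse, fix $v$ and $n$ and let $\bar R = R_{f_v}/\fn^n$. Define a
representation $M$ by $M_v = \bar R$, by zero at the other central vertices, and
by
\[
M_{p'} = M_{p''} = \bigoplus_{v(i)=v,\; p(i)=p} \bar R x_i .
\]
For $v(i)=v$, let $\alpha_i$ send $r$ to $r x_i$ in the $i$-th summand. Let
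$\gamma_i$ be the projection onto the $i$-th summand followed by its inclusion
in $\bar R$. Let $\delta_p$ be the identity, and let $\beta_p$ act on the $i$-th
summand as right multiplication by $\lambda_i - g_i$. This preserves the summand
because $x_i$ commutes with $g_i$.

Every letter at $v$ acts as right multiplication by an element of $\fn$, so $M$
is nilpotent. The cycle $x_i$ acts as right multiplication by $x_i$. The element
$\partial_{\alpha_i} W$ acts as zero by the definition of $\beta_p$, and
$\partial_{\gamma_i} W$ acts as $r \mapsto r(g_i x_i - x_i g_i) = 0$. The
elements $\partial_{\beta_p} W$ and $\partial_{\delta_p} W$ act as zero since
$x_i^2 = 0$ and $x_i g_i x_i = 0$.

Thus $M$ is a $\gL$-module, and $M_v$ is generated by $1$ over $e_v \gL e_v$.
Hence $\dim R_{f_v}/\fn^n \leq \dim \gL$ for all $n$.
\end{proof}

\section{Finite-dimensionality of the algebras $R_f$}
\label{sec:Rf}

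We begin with an observation that is immediate from~\eqref{e:Rf}.

\begin{lemma} \label{l:specialize}
If $\bar f$ is obtained from $f$ by setting some of the variables equal to zero,
then $R_{\bar f}$, formed with the remaining variables, is a quotient of $R_f$.
\end{lemma}

\subsection{At most three variables}

The next result is proved in~\cite{Ladkani23} with the help of a computer. The
presentation that appears in our proof is that of a Hecke algebra of the complex
reflection group $G(4,2,2)$, compare~\cite{BMR98,EtingofRains06}.

\begin{prop} \label{p:three}
Let $f = x_1 x_2 + x_2 x_3 + x_3 x_1 + x_1 x_2 x_3$. Then $R_f$ is
finite-dimensional over any field.
\end{prop}
\begin{proof}
We compute in $\bar R = R_f/\fn^n$ and show that $\dim \bar R \leq 32$. Put
$u_i = 1+x_i$, so that $u_i^{-1} = 1-x_i$. We have
\[
1+\partial_{x_1} f = u_2 u_3, \qquad
1+\partial_{x_2} f = u_3 u_1, \qquad
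1+\partial_{x_3} f = u_1 u_2 .
\]
The commutator relations therefore say that
$z = u_1 u_2 u_3 = u_2 u_3 u_1 = u_3 u_1 u_2$, and this unit is central.

Substitute $u_3 = z (u_1 u_2)^{-1}$ into $u_3 + u_3^{-1} = 2$ and multiply by
$z$. With $x=x_1$, $y=x_2$, $s=1-z$ and $t=1-z^2$, the result is
\begin{equation} \label{e:Hecke}
s^2 + t(x+y) + xy + z^2 yx = 0 .
\end{equation}
The algebra $\bar R$ is generated by $x$, $y$ and $z^{\pm 1}$.
By~\eqref{e:Hecke} and $x^2=y^2=0$, it is spanned over $K[z^{\pm 1}]$ by
$1, x, y, xy$.

Multiplying~\eqref{e:Hecke} by $x$ on the left, or by $y$ on the right, we get
\begin{equation} \label{e:Hecke2}
s^2 x + t\, xy + z^2 xyx = 0, \qquad s^2 y + t\, xy + z^2 yxy = 0 .
\end{equation}
Multiply the first equation by $x$ on the right and the second by $y$ on the
left. This gives $t\, xyx = t\, yxy = 0$. So~\eqref{e:Hecke2} implies
\[
t s^2 x = t s^2 y = -t^2 xy .
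\]
Right multiplication by $y$ shows that $t s^2 xy = 0$, and hence
$t s^4 x = t s^4 y = 0$. Finally, multiplying~\eqref{e:Hecke} by $t s^4$ gives
$(1+z)(1-z)^7 = t s^6 = 0$. So the image of $K[z^{\pm 1}]$ has dimension at most
$8$.
\end{proof}

\begin{remark}
The cubic term of $f$ cannot be dropped in characteristic $2$, where the algebra
of $x_1 x_2 + x_2 x_3 + x_3 x_1$ is
infinite-dimensional~\cite[Theorem~2 and \S4]{Ladkani23}. By
Proposition~\ref{p:reduction}, the corresponding potentials on $T(3,2,3)$ are
then not Jacobi-finite either.
\end{remark}

\subsection{At least four variables}
\label{ssec:four}

Here $K=\bC$. We compare $R_f$ with a deformation of a $3$-Calabi-Yau algebra,
in the spirit of~\cite{EtingofGinzburg10}.

Let $\wt Q$ be the quiver with vertices $0,1,\dots,4$, arrows
$\alpha_i \colon 0 \to i$ and $\gamma_i \colon i \to 0$ for $1 \leq i \leq 4$,
and a loop $\omega_k$ at every vertex $k$. Put $x_i = \alpha_i \gamma_i$ and
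\[
V_0 = \sum_{i=1}^4 (\alpha_i \omega_i \gamma_i - \omega_0 x_i) .
\]
The quotient of the path algebra by the cyclic derivatives of $V_0$ is the
polynomial algebra $\Pi[\omega]$, where $\Pi$ is the preprojective algebra of
type $\wt D_4$ and $\omega = \sum_k \omega_k$.

Recall that the Ginzburg dg algebra of a potential $V$ on $\wt Q$ is freely
generated by the arrows $a$ in degree $0$, reversed arrows $a^*$ in degree $-1$
and loops $\tau_k$ in degree $-2$, with
\[
d a^* = \partial_a V, \qquad d \tau_k = e_k \sum_a (a a^* - a^* a) e_k .
\]
We use the following known fact.

\begin{theorem}[{\cite[Theorems~4.4.6 and~5.3.1]{Ginzburg06}}] \label{t:Ginzburg}
The Ginzburg dg algebra of $(\wt Q, V_0)$ has cohomology only in degree $0$.
\end{theorem}

Indeed, $(\wt Q,V_0)$ is the McKay quiver with potential of the quaternion group
$G \subset SL_2(\bC) \subset SL_3(\bC)$, and $\Pi[\omega]$ is Morita equivalent
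to the $3$-Calabi-Yau algebra $\bC[u,v,\omega] \rtimes G$, see~\cite{CBH98}.

\begin{prop} \label{p:four}
Let $m \geq 4$ and let $f \in \bC \llangle x_1, \dots, x_m \rrangle$ have order
at least $2$. Then $R_f$ is infinite-dimensional.
\end{prop}
\begin{proof}
By Lemma~\ref{l:specialize} we may assume that $m=4$. Let
$g_i = \partial_{x_i} f$ and
\[
V_1 = V_0 + \tfrac12 \omega_0^2 + \tfrac12 (x_1 + \dots + x_4)^2
+ f(x_1, \dots, x_4) .
\]
For $s \in \bC$, put $V_s = V_0 + s(V_1-V_0)$.

Give the arrows $\alpha_i, \gamma_i$ weight $1$ and the loops $\omega_k$ weight
$2$. Give $a^*$ the weight $4$ minus that of $a$, and give $\tau_k$ weight $4$.
Then $V_0$ is homogeneous of weight $4$ and all the terms of $V_s$ have weight at
least $4$. So the differential of $V_s$ does not lower weights.

Fix $n$. Let $X^j$ be the space spanned by the paths from $0$ to $0$ of degree
$j$, modulo those of weight at least $n$. These spaces are finite-dimensional,
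and we have complexes
\[
X^{-2} \xrightarrow{d'_s} X^{-1} \xrightarrow{d_s} X^0
\]
whose maps depend polynomially on $s$. For $s=0$ the differential preserves
weights, so the complex is exact at $X^{-1}$ by Theorem~\ref{t:Ginzburg}. For all
but finitely many $s$ we have $\rank d'_s \geq \rank d'_0$, and hence
\[
\rank d_s \leq \dim X^{-1} - \rank d'_s \leq \dim X^{-1} - \rank d'_0
= \rank d_0 .
\]
The condition $\rank d_s \leq \rank d_0$ is closed, so it holds for $s=1$ as
well. The powers $\omega_0^l$ with $2l<n$ are linearly independent in
$\coker d_0$. Therefore $\dim \coker d_1 \geq n/2$.

It remains to show that the algebra $\coker d_1$ is a quotient of $R_f$. The
cyclic derivatives of $V_1$ give the relations
\[
\omega_0 = x_1 + \dots + x_4, \qquad \gamma_i \alpha_i = 0, \qquad
\alpha_i \omega_i = -g_i \alpha_i, \qquad \omega_i \gamma_i = -\gamma_i g_i .
\]
Every cycle at $0$ is a product of copies of $\omega_0$ and of paths
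$\alpha_i \omega_i^l \gamma_i = (-g_i)^l x_i$. So $\coker d_1$ is generated by the
$x_i$. Moreover $x_i^2=0$ and $g_i x_i = -\alpha_i \omega_i \gamma_i = x_i g_i$,
as required.
\end{proof}

\subsection{Jacobi-finite potentials on $Q(\bm)$}

\begin{theorem} \label{t:Qm}
Let $\bm$ be a matrix of non-negative integers.
\begin{enumerate}
\item
Suppose that every row has sum at most $3$. For a central vertex $v$, let $f_v$
be $0$, $x_i x_j$ or $x_i x_j + x_j x_k + x_k x_i + x_i x_j x_k$, according as it
has at most one variable, two variables $x_i, x_j$, or three variables
$x_i, x_j, x_k$. Then the potential~\eqref{e:Wf} is Jacobi-finite for any
separated scalars, over any field.

\item
If some row has sum at least $4$, then $Q(\bm)$ has no Jacobi-finite potential
over any field.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first case all the algebras $R_{f_v}$ are finite-dimensional by
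Proposition~\ref{p:three} and Lemma~\ref{l:specialize}, and we apply
Proposition~\ref{p:reduction}.

In the second case, suppose that there is a Jacobi-finite potential over some
field. By Proposition~\ref{p:general}\eqref{it:C}, Lemma~\ref{l:normal} and
Theorem~\ref{t:DWZ}\eqref{it:req}, there is one over $\bC$ of the
form~\eqref{e:Wf}, with separated scalars. By Proposition~\ref{p:reduction}, all
its algebras $R_{f_v}$ are finite-dimensional. This contradicts
Proposition~\ref{p:four}.
\end{proof}

Separated scalars exist over any infinite field, so Theorem~\ref{t:2} follows.

\begin{example}
For distinct $\lambda_1, \lambda_2, \lambda_3$, a Jacobi-finite potential on
$T(3,2,3)$ is
\[
\sum_{i=1}^3 \alpha_i (\beta - \lambda_i \delta) \gamma_i
+ x_1 x_2 + x_2 x_3 + x_3 x_1 + x_1 x_2 x_3 ,
\qquad x_i = \alpha_i \delta \gamma_i .
\]
Unlike the Markov quiver and $X_7$, this quiver has an infinite mutation class,
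because it contains a triple arrow~\cite{DerksenOwen08}.
\end{example}

\section{Quivers with three vertices}
\label{sec:three}

\subsection{Minimal representatives}

Mutation of an oriented triangle replaces one multiplicity $x$ by $yz-x$, where
$y,z$ are the other two. The result is again an oriented triangle, with the same
Markov constant, if $yz-x>0$, and is acyclic otherwise. The next lemma is well
known, see~\cite{BBH11}.

\begin{lemma} \label{l:minimal}
Let $Q$ be a quiver with three vertices that is not mutation equivalent to an
acyclic quiver. Then $Q$ is mutation equivalent either to $T(m,2,m)$ with
$m \geq 2$, or to $T(a,b,c)$ with $C(a,b,c) \leq 0$.
\end{lemma}
\begin{proof}
Choose a quiver in the mutation class with the fewest arrows, and let
$x \geq y \geq z$ be its multiplicities. By minimality $yz \geq 2x \geq 2y$, so
$z \geq 2$. If $z=2$, then $x=y$ and the quiver is isomorphic to $T(x,2,x)$.

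Let $z \geq 3$. The function $t \mapsto t^2 - tyz$ is decreasing for
$t \leq yz/2$, and $y \leq x \leq yz/2$. Hence
\[
C(x,y,z) \leq C(y,y,z) = z^2 - (z-2) y^2 \leq 0 . \qedhere
\]
\end{proof}

\subsection{The classification}

\begin{theorem} \label{t:three}
Let $Q$ be a quiver with three vertices. The following are equivalent:
\begin{enumerate}
\item \label{it:some}
$Q$ has a Jacobi-finite potential over some field.

\item \label{it:all}
$Q$ has a Jacobi-finite potential over every infinite field.

\item \label{it:Schroer}
$Q$ has a non-degenerate Jacobi-finite potential over every uncountable field.

\item \label{it:list}
$Q$ is mutation equivalent to an acyclic quiver, to $T(2,2,2)$ or to $T(3,2,3)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The zero potential on an acyclic quiver is Jacobi-finite. The quivers $T(2,2,2)$
and $T(3,2,3)$ have Jacobi-finite potentials over every infinite field by
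Theorem~\ref{t:Qm}. So~\eqref{it:list} implies~\eqref{it:all} by
Proposition~\ref{p:general}\eqref{it:mut}. Next, \eqref{it:all}
implies~\eqref{it:Schroer} by Proposition~\ref{p:general}\eqref{it:unc},
and~\eqref{it:Schroer} clearly implies~\eqref{it:some}.

Assume~\eqref{it:some}. By Proposition~\ref{p:general}\eqref{it:C}
and~\eqref{it:mut}, every quiver in the mutation class of $Q$ has a Jacobi-finite
potential over $\bC$. If none of them is acyclic, consider the representative
given by Lemma~\ref{l:minimal}. Corollary~\ref{c:C0} excludes $C(a,b,c) \leq 0$,
and Theorem~\ref{t:Qm} excludes $T(m,2,m)$ with $m \geq 4$. This leaves $T(2,2,2)$
and $T(3,2,3)$.
\end{proof}

We can now prove the numerical form stated in the introduction.

\begin{cor}
The quiver $T(a,b,c)$ fails the conditions of Theorem~\ref{t:three} if and only if
$a,b,c \geq 2$ and either $C(a,b,c)<4$, or $C(a,b,c)=4$ and
$\gcd(a^2-4,b^2-4,c^2-4)>5$.
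\end{cor}
\begin{proof}
By~\cite[Theorem~1.1]{BBH11}, $T(a,b,c)$ is not mutation equivalent to an acyclic
quiver if and only if $a,b,c \geq 2$ and $C(a,b,c) \leq 4$. Assume this. Since
$C(m,2,m)=4$, Theorem~\ref{t:three} settles the case $C(a,b,c)<4$.

If $C(a,b,c)=4$, the quiver is mutation equivalent to some $T(m,2,m)$ by
Lemma~\ref{l:minimal}. For $c'=ab-c$ we have $cc' = a^2+b^2-4$, and so
\[
(c^2-4) + (c'^2-4) = (a^2-4)(b^2-4) + 2(a^2-4) + 2(b^2-4) .
\]
Thus the greatest common divisor is unchanged by mutation, and it equals $m^2-4$.
This exceeds $5$ exactly when $m \geq 4$.
\end{proof}

Finally, Proposition~\ref{p:general} and Theorem~\ref{t:three} give a restriction
on quivers of any size.

\begin{cor} \label{c:sub}
Assume that a quiver $Q$ has a Jacobi-finite potential over some field. Then every
full subquiver with three vertices of every quiver in the mutation class of $Q$ is
mutation equivalent to an acyclic quiver, to $T(2,2,2)$ or to $T(3,2,3)$.
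\end{cor}

\begin{thebibliography}{99}

\bibitem{Amiot09}
C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers
with potential}, Ann. Inst. Fourier (Grenoble) \textbf{59} (2009), 2525--2590.

\bibitem{BBH11}
A.~Beineke, T.~Br\"{u}stle, and L.~Hille, \emph{Cluster-cyclic quivers with three
vertices and the Markov equation}, Algebr. Represent. Theory \textbf{14} (2011),
97--112.

\bibitem{BMR98}
M.~Brou\'{e}, G.~Malle, and R.~Rouquier, \emph{Complex reflection groups, braid
groups, Hecke algebras}, J. Reine Angew. Math. \textbf{500} (1998), 127--190.

\bibitem{ChangTang26}
W.~Chang and Q.~Tang, \emph{Obstructions to Jacobi-finiteness of quivers with
potentials}, arXiv:2609.11200.

\bibitem{CBH98}
W.~Crawley-Boevey and M.~P. Holland, \emph{Noncommutative deformations of Kleinian
singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

\bibitem{DerksenOwen08}
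H.~Derksen and T.~Owen, \emph{New graphs of finite mutation type}, Electron. J.
Combin. \textbf{15} (2008), Research Paper 139.

\bibitem{DWZ08}
H.~Derksen, J.~Weyman, and A.~Zelevinsky, \emph{Quivers with potentials and their
representations I: Mutations}, Selecta Math. (N.S.) \textbf{14} (2008), 59--119.

\bibitem{DWZ10}
\bysame, \emph{Quivers with potentials and their representations II: Applications
to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem{EtingofGinzburg10}
P.~Etingof and V.~Ginzburg, \emph{Noncommutative del Pezzo surfaces and Calabi-Yau
algebras}, J. Eur. Math. Soc. \textbf{12} (2010), 1371--1416.

\bibitem{EtingofRains06}
P.~Etingof and E.~Rains, \emph{Central extensions of preprojective algebras, the
quantum Heisenberg algebra, and 2-dimensional complex reflection groups},
J. Algebra \textbf{299} (2006), 570--588.

\bibitem{Ginzburg06}
V.~Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

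\bibitem{IS19}
N.~Iyudu and A.~Smoktunowicz, \emph{Golod-Shafarevich-type theorems and potential
algebras}, Int. Math. Res. Not. IMRN (2019), 4822--4844.

\bibitem{Labardini09}
D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated
surfaces}, Proc. Lond. Math. Soc. (3) \textbf{98} (2009), 797--839.

\bibitem{Ladkani12}
S.~Ladkani, \emph{On Jacobian algebras from closed surfaces}, arXiv:1207.3778.

\bibitem{Ladkani23}
\bysame, \emph{Non-degenerate potentials on the quiver $X_7$}, arXiv:2306.03818.

\bibitem{Schroer}
J.~Schr\"{o}er, \emph{Atlas of finite-dimensional algebras}, manuscript; question
numbered as in~\cite{ChangTang26}.

\bibitem{Speyer13}
D.~E. Speyer, \emph{An infinitely generated upper cluster algebra},
arXiv:1305.6867.

\end{thebibliography}

\end{document}
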